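\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Fal}{\operatorname{Fal}}
\newcommand{\Col}{\operatorname{Col}}

\begin{document}

\title[CM abelian varieties of least height]{CM abelian varieties of least Faltings height and the Colmez conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Deligne, the elliptic curve $X_0$ with $j=0$ has the least stable Faltings height. We extend this to CM abelian varieties $A$ of any dimension $g$ in several families: $h_{\Fal}(A)\ge g\,h_{\Fal}(X_0)$, with equality only for $A\cong X_0^g$. This is unconditional when every simple factor of $A$ has an abelian CM field, or a Weyl CM field, or unitary signature $(n-1,1)$, or dimension at most $3$. For an arbitrary CM abelian variety we deduce it from the conjectures of Colmez and Artin, together with a gap that does not depend on $g$. The analytic input is that the character of $\Q(\sqrt{-3})$ has the largest normalized log derivative at $s=0$ among all totally odd finite order Hecke characters of all totally real fields.
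\end{abstract}

\maketitle

\section{Introduction}

Colmez's conjecture \cite{Colmez} expresses the Faltings height of a CM abelian variety through log derivatives of Artin $L$-functions at $s=0$. It is known for abelian CM fields (\cite{Colmez}, \cite{Obus}) and on average over the CM types of a given field (\cite{AGHMP}, \cite{YZ}). The average formula yields further cases, among them Weyl CM fields \cite{BSM} and unitary CM types of signature $(n-1,1)$ \cite{YY}; see also \cite{Zhao}. Yang and Yin \cite{YY} worked out which $L$-functions occur for unitary and dihedral CM types. Here we ask how small the resulting heights can be.

We normalize the stable Faltings height $h_{\Fal}$ by the metric $\|\alpha\|^2=|\int\alpha\wedge\bar\alpha|$. Let $X_0$ be the elliptic curve with $j$-invariant $0$, and put
$$
h_0=h_{\Fal}(X_0)=-1.66769\ldots .
$$
Deligne \cite{Deligne} proved that every other elliptic curve over $\bar\Q$ has height greater than $h_0$. The heights just above $h_0$ are studied in \cite{Lobrich} and \cite{BMR}. In dimension $g$ there is Bost's bound \cite{Bost}
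$$
h_{\Fal}(A)\ge -g\log 2\pi=-1.83787\ldots\times g .
$$
For CM abelian varieties, Colmez \cite{Colmez98} derived from his conjecture and Artin's a lower bound that grows with the conductor, and Mocz \cite{Mocz} derived from the same two conjectures a Northcott property in fixed dimension. Our aim is the exact minimum, in all dimensions at once.

A CM abelian variety will mean an abelian variety over $\bar\Q$ that is isogenous to a product of simple abelian varieties with complex multiplication. Its endomorphism ring need not be maximal. Suppose that $E=Fk$, with $F$ totally real of degree $n$ and $k\subset\C$ imaginary quadratic. A CM type of $E$ has signature $(n-r,r)$ if exactly $r$ of its elements restrict to complex conjugation on $k$. A superscript $c$ denotes Galois closure over $\Q$.

\begin{theorem}\label{theo:Unconditional}
Let $A$ be a CM abelian variety of dimension $g$. Assume that the CM type $(E,\Phi)$ of each simple factor of $A$ satisfies one of the following conditions, where $[E:\Q]=2n$.
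\begin{enumerate}
\item $E$ is abelian over $\Q$.
\item $\Gal(E^c/\Q)$ acts transitively on the CM types of $E$.
\item $E=Fk$ and $\Phi$ has signature $(n-r,r)$, where $(n-2r)^2\ge n$ and $\Gal(F^c/\Q)$ acts transitively on the sets of $r$ real embeddings of $F$.
\item $n\le 3$.
\end{enumerate}
Then $h_{\Fal}(A)\ge gh_0$, and equality holds if and only if $A\cong X_0^g$.
\end{theorem}

Condition (2) holds for Weyl CM fields. Conditions (3) and (4) together cover every CM type of signature $(n-1,1)$.

To state the general result, let $B$ be a simple CM abelian variety of dimension $n$ and type $(E,\Phi)$. Put
$$
\delta(B)=\delta(\Phi)=\begin{cases}
4r(n-r)/n &\text{if $E\supset k=\Q(\sqrt{-3})$ and $\Phi$ has signature $(n-r,r)$},\\
n &\text{if $\sqrt{-3}\notin E$}.
\end{cases}
$$
For a CM abelian variety $A$, let $\delta(A)$ be the sum of the $\delta(B)$ over its simple factors, counted with multiplicity. Then $\delta(A)=0$ if $A$ is isogenous to a power of $X_0$, and $\delta(A)\ge1$ otherwise.

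\begin{theorem}\label{theo:General}
Let $A$ be a CM abelian variety of dimension $g$. For the type $(E,\Phi)$ of each simple factor, assume the Colmez conjecture \eqref{eq:Colmez} for $\Phi$ and Artin's holomorphy conjecture for $E^c/\Q$. Then
$$
h_{\Fal}(A)\ge gh_0+\frac{\delta(A)}{400},
$$
and $h_{\Fal}(A)=gh_0$ if and only if $A\cong X_0^g$.
\end{theorem}

Artin's conjecture is classical for abelian fields and for the CM fields of dihedral type considered in \cite{YY}. Proofs of it in general have recently been announced (see \cite{Artin26}). We have not checked them and do not use them. The coefficient $h_0$ of $g$ is optimal even for simple $A$ of large dimension (Proposition \ref{prop:Sharp}).

Both theorems come from an extremal property of the quadratic character $\chi_{-3}$ of $\Q(\sqrt{-3})$. For Hecke characters it reads as follows.

\begin{theorem}\label{theo:Hecke}
Let $F$ be a totally real field of degree $n$ and discriminant $d_F$. Let $\nu$ be a totally odd primitive Hecke character of $F$ of finite order and conductor $\mathfrak f$. Then
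$$
\frac1n\left(\Rea\frac{L'(0,\nu)}{L(0,\nu)}+\frac12\log(d_FN\mathfrak f)\right)\le 3\log\frac{\Gamma(1/3)}{\Gamma(2/3)}-\frac12\log3=1.49750\ldots,
$$
with equality only for $F=\Q$ and $\nu=\chi_{-3}$.
\end{theorem}

These results have two limitations. We prove no new case of the Colmez conjecture, so for a general CM type the minimum is determined only conditionally. We also prove nothing about abelian varieties without complex multiplication.

Section \ref{sect:Colmez} recalls the Colmez conjecture and writes the predicted height as a convex combination of invariants $b(\chi)$ of odd characters. Section \ref{sect:Zeros} finds the minimum of $b(\chi)$. The tools there are Stechkin's inequality \cite{Stechkin} and the discriminant and conductor bounds of Stark \cite{Stark} and Odlyzko \cite{Odlyzko}. Section \ref{sect:Isogeny} reduces the problem to maximal orders. Section \ref{sect:Proof} proves the theorems on heights and treats the dihedral, unitary and small degree cases.

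\section{The Colmez Conjecture}\label{sect:Colmez}

Fix $\bar\Q\subset\C$. Let $K$ be a CM field that is Galois over $\Q$, let $G=\Gal(K/\Q)$, and let $\rho\in G$ be complex conjugation, a central element. A character $\chi$ of $G$, irreducible or not, is \emph{odd} if $\chi(\rho)=-\chi(1)$. We write $f(\chi)$ for its Artin conductor and
$$
q(\chi)=f(\chi)^{1/\chi(1)}
$$
for its root conductor. For $\chi$ odd or trivial, put
$$
Z(0,\chi)=\frac{L'(0,\chi)}{L(0,\chi)}+\frac12\log f(\chi),
$$
and extend $Z(0,\cdot)$ linearly. In particular $Z(0,1)=\log2\pi$.

Let $\Phi$ be a CM type of a field $E$ of degree $2n$, and take $K=E^c$. We regard $\Phi$ as the characteristic function of $\{x\in G:\ x|_E\in\Phi\}$. Let $A_\Phi^0$ be the average under conjugation of the function
$$
A_\Phi(x)=\frac1{|G|}\sum_{y\in G}\Phi(y)\Phi(x^{-1}y).
$$
All abelian varieties of type $\Phi$ with an action of $\OO_E$ have the same Faltings height \cite[Th\'eor\`eme 0.3]{Colmez}. We denote it by $h_{\Fal}(E,\Phi)$; it is $2n$ times the quantity $h_{\Fal}(\Phi)$ of \cite{YY}. The Colmez conjecture for $\Phi$ is the equality
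\begin{equation}\label{eq:Colmez}
h_{\Fal}(E,\Phi)=h_{\Col}(E,\Phi):=-2n\,Z(0,A_\Phi^0).
\end{equation}

For an odd character $\chi$, the completed $L$-function is
$$
\Lambda(s,\chi)=f(\chi)^{s/2}\,\Gamma_\R(s+1)^{\chi(1)}L(s,\chi),\qquad \Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2).
$$
For a character on which $\rho$ acts trivially, $\Gamma_\R(s+1)$ is replaced by $\Gamma_\R(s)$. One has $\Lambda(1-s,\chi)=W(\chi)\Lambda(s,\bar\chi)$, with $W(\chi)W(\bar\chi)=1$. If $\chi$ has no trivial constituent, then $\Lambda(s,\chi)$ has neither zeros nor poles outside the strip $0<\Rea s<1$. Artin's conjecture for $K/\Q$ says that $\Lambda(s,\chi)$ is entire for every nontrivial irreducible $\chi$. When $\Lambda(s,\chi)$ is entire it has order at most $1$, by Brauer's theorem.

For odd $\chi$ we define
$$
b(\chi)=\frac1{\chi(1)}\Rea\frac{\Lambda'(1,\chi)}{\Lambda(1,\chi)}.
$$
Let $\psi=\Gamma'/\Gamma$, and let $\gamma$ be Euler's constant. The functional equation and the value $\psi(1/2)=-\gamma-2\log 2$ give
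\begin{equation}\label{eq:b}
b(\chi)=\frac{\gamma+\log4\pi}2-\frac{\Rea Z(0,\chi)}{\chi(1)}.
\end{equation}
A Hecke character of a totally real field will be identified with the character induced from it to $\Q$. This changes neither $L$ nor $\Lambda$.

By Lerch's formula,
$$
Z(0,\chi_{-3})=3\log\frac{\Gamma(1/3)}{\Gamma(2/3)}-\frac12\log3=1.4975049\ldots .
$$
Therefore
\begin{equation}\label{eq:b0}
b_0:=b(\chi_{-3})=0.0566149\ldots<0.056616 .
\end{equation}
The Chowla--Selberg formula gives $h_0=-\frac12\log2\pi-\frac12Z(0,\chi_{-3})$. Comparing with \eqref{eq:b}, we find for every odd $\chi$ that
\begin{equation}\label{eq:shift}
-\frac12\log2\pi-\frac{\Rea Z(0,\chi)}{2\chi(1)}=h_0+\frac{b(\chi)-b_0}2 .
\end{equation}

Now let $\varphi=2\Phi-1$. This is a unit vector in $L^2(G)$, where $G$ has volume $1$ and acts by left translation. For an irreducible character $\chi$, let $w_\chi$ be the square of the norm of the $\chi$-isotypic component of $\varphi$. We define $\delta(\Phi)$ by the formula in the introduction, whether or not $\Phi$ is primitive.

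\begin{proposition}\label{prop:Weights}
The numbers $w_\chi$ are nonnegative, vanish unless $\chi$ is odd, and have sum $1$. Moreover
\begin{equation}\label{eq:convex}
h_{\Col}(E,\Phi)=nh_0+\frac n2\sum_\chi w_\chi\,(b(\chi)-b_0),
\end{equation}
and
\begin{equation}\label{eq:delta}
n\sum_{\chi\ne\chi_{-3}}w_\chi=\delta(\Phi).
\end{equation}
\end{proposition}

\begin{proof}
The first sentence follows from $\|\varphi\|=1$ and $\rho\varphi=-\varphi$. As $\varphi$ has mean zero, $A_\Phi(x)=\frac14+\frac14\langle x\varphi,\varphi\rangle$. By Schur's lemma, the average of the conjugates of $x$ acts on the $\chi$-isotypic subspace by the scalar $\chi(x)/\chi(1)$. Hence
$$
A_\Phi^0=\frac14+\frac14\sum_\chi w_\chi\frac{\chi}{\chi(1)}.
$$
Since $\varphi$ is real, $w_{\bar\chi}=w_\chi$. So \eqref{eq:convex} follows from \eqref{eq:shift}.

It remains to find the weight $w$ of $\chi_{-3}$, which we take to be $0$ if $\sqrt{-3}\notin K$. Otherwise $w=\langle\varphi,\chi_{-3}\rangle^2$. If $\sqrt{-3}\notin E$, then $\chi_{-3}$ is nontrivial on $\Gal(K/E)$, while $\varphi$ is invariant under right translation by this group. Thus $w=0$. If $\sqrt{-3}\in E$ and the signature is $(n-r,r)$, then $w=(1-2r/n)^2$. In each case $n(1-w)=\delta(\Phi)$.
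\end{proof}

We shall use three known results. The last two have been rewritten by means of \eqref{eq:shift}. As usual, $\chi_{E/F}$ is the quadratic Hecke character attached to $E/F$.

\begin{theorem}\label{theo:Known}
Let $E$ be a CM field of degree $2n$, with maximal totally real subfield $F$.
\begin{enumerate}
\item {\rm(\cite{Colmez}, \cite{Obus})} If $E/\Q$ is abelian, then \eqref{eq:Colmez} holds for every CM type of $E$.
\item {\rm(\cite{AGHMP}, \cite{YZ})} The mean of $h_{\Fal}(E,\Phi)$ over all CM types of $E$ is
$$
nh_0+\frac n2\,(b(\chi_{E/F})-b_0).
$$
\item {\rm(\cite[Theorems 1.1 and 5.2]{YY})} Let $E=Fk$ and $n\ge2$. The means of $h_{\Fal}(E,\Phi)$ and of $h_{\Col}(E,\Phi)$ over the CM types of signature $(n-r,r)$ are both equal to
$$
nh_0+\frac n2\Big((1-\theta)(b(\chi_{k/\Q})-b_0)+\theta\,(b(\chi_{E/F})-b_0)\Big),\qquad\theta=\frac{4r(n-r)}{n(n-1)}.
$$
For $r\in\{0,1,n-1,n\}$, \eqref{eq:Colmez} holds for each of these types.
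\end{enumerate}
\end{theorem}

\section{Log derivatives and conductors of odd characters}\label{sect:Zeros}

If $\Lambda(s,\chi)$ is entire, its Hadamard product shows that $b(\chi)>0$. We need the sharp form $b(\chi)\ge b_0$. We first compare the log derivative at $s=1$ with the one at $s=5$, where the Euler product contributes very little. This settles all characters whose root conductor is at least $49^{1/3}=3.659\ldots$. We then deal with the smaller conductors.

\subsection{Comparison of two log derivatives}
The next lemma is a form of Stechkin's inequality \cite{Stechkin}.

\begin{lemma}\label{lem:Stechkin}
Let $\xi$ be an entire function of order at most $1$ that is real on $\R$, satisfies $\xi(1-s)=\xi(s)$, and has all its zeros in $0<\Rea s<1$. Let $1\le s<t$ be real numbers with $t(t-1)-s(s-1)\ge1$. Then
$$
\frac1{2s-1}\frac{\xi'(s)}{\xi(s)}\ge\frac1{2t-1}\frac{\xi'(t)}{\xi(t)}.
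$$
\end{lemma}

\begin{proof}
By symmetry, $\xi(s)$ is an entire function of $s(s-1)$ of order at most $1/2$. Its Hadamard product gives the absolutely convergent expansion
$$
\frac1{2s-1}\frac{\xi'(s)}{\xi(s)}=\sum_{\{z,1-z\}}\frac1{s(s-1)+z(1-z)},
$$
where the sum is over pairs of zeros, with multiplicity. The left side is real, so we may compare real parts term by term.

Write $z=x+iy$ and $v=s(s-1)+z(1-z)=X+iY$. Then
$$
X=s(s-1)+x(1-x)+y^2\ge y^2\ge y^2(1-2x)^2=Y^2 .
$$
With $d=t(t-1)-s(s-1)\ge1$, it follows that
$$
\Rea\left(\frac1v-\frac1{v+d}\right)=\frac{d\,(X^2+dX-Y^2)}{|v(v+d)|^2}\ge0 .\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:Lower}
Let $\chi$ be an odd character such that $\Lambda(s,\chi)$ is entire. Then
$$
b(\chi)\ge\frac{\log q(\chi)-0.2772}{18}.
$$
In particular, $b(\chi)>b_0$ if $q(\chi)\ge49^{1/3}$. If $q(\chi)\ge4$, then
\begin{equation}\label{eq:gap}
b(\chi)-b_0\ge\frac1{200}+\frac1{18}\log\frac{q(\chi)}4 .
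\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:Stechkin} to $\xi(s)=\Lambda(s,\chi)\Lambda(s,\bar\chi)$ at the points $1$ and $5$. The Euler product gives $\Rea L'(5,\chi)/L(5,\chi)\ge\chi(1)\zeta'(5)/\zeta(5)$. Hence
$$
18\,b(\chi)\ge\frac2{\chi(1)}\Rea\frac{\Lambda'(5,\chi)}{\Lambda(5,\chi)}\ge\log q(\chi)-\log\pi+\psi(3)+2\frac{\zeta'(5)}{\zeta(5)}.
$$
Here $\psi(3)=\frac32-\gamma$, so $\log\pi-\psi(3)<0.2220$. In the sum
$$
-\frac{\zeta'(5)}{\zeta(5)}=\sum_p\frac{\log p}{p^5-1},
$$
the primes $p\le7$ contribute less than $0.027531$. The others contribute less than
$$
1.001\int_{10}^\infty x^{-5}\log x\,dx<0.000064 .
$$
So the sum is less than $0.0276$, which proves the first inequality. Its right side exceeds $0.05666$ when $q(\chi)=49^{1/3}$ and exceeds $0.061616$ when $q(\chi)=4$. The remaining claims now follow from \eqref{eq:b0}.
\end{proof}

\subsection{Small conductors}
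The following bound is of the kind introduced by Stark \cite{Stark} and Odlyzko \cite{Odlyzko}. We include the proof because the constants matter.

\begin{lemma}\label{lem:Odlyzko}
Let $\eta$ be a character of degree $N$ of the Galois group of a totally real Galois number field. Assume that $\eta$ takes nonnegative real values, that it contains the trivial character exactly once, and that $s(s-1)\Lambda(s,\eta)$ is entire. Then
$$
\log f(\eta)\ge\max\{2.642N-5,\ 3.247N-10\}.
$$
\end{lemma}

\begin{proof}
Put $P(s)=\frac1s+\frac1{s-1}$ and $Q(s)=\frac12\log\pi-\frac12\psi(s/2)$. The log derivative of $s(s-1)\Lambda(s,\eta)$ at $s>1$ is
$$
P(s)+\frac12\log f(\eta)-NQ(s)-\sum_{m\ge2}a_mm^{-s}.
$$
Here $a_m\ge0$. Indeed $a_m=0$ unless $m=p^j$, and then $a_m/\log p$ is the average of $\eta$ over a coset of an inertia group at $p$.

Let $1<s<t$ be as in Lemma \ref{lem:Stechkin}, and put $\lambda=(2s-1)/(2t-1)$. Apply that lemma to the square of $s(s-1)\Lambda(s,\eta)$. Since $m^{-s}\ge\lambda m^{-t}$, we obtain
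$$
\frac{1-\lambda}2\log f(\eta)\ge N\big(Q(s)-\lambda Q(t)\big)-\big(P(s)-\lambda P(t)\big).
$$
The values $\psi(3/4)=\frac\pi2-\gamma-3\log2$, $\psi(1)=-\gamma$ and $\psi(3/2)=2-\gamma-2\log2$ give
$$
Q(3/2)=1.11529\ldots,\qquad Q(2)=0.86097\ldots,\qquad Q(3)=0.55411\ldots .
$$
For $(s,t)=(2,3)$ we have $\lambda=3/5$, and so $\frac15\log f(\eta)\ge0.5284N-1$. For $(s,t)=(3/2,2)$ we have $\lambda=2/3$, and so $\frac16\log f(\eta)\ge0.5412N-\frac53$.
\end{proof}

\begin{theorem}\label{theo:Artin}
Let $K$ be a Galois CM field for which Artin's conjecture holds. Let $\chi\ne\chi_{-3}$ be an irreducible odd character of $\Gal(K/\Q)$. Then $q(\chi)\ge4$, and \eqref{eq:gap} holds.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Lower}, it is enough to show that $q(\chi)\ge4$. Let $m=\chi(1)$. If $m=1$ this is clear, because $\chi_{-3}$ is the only odd Dirichlet character of conductor less than $4$.

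Let $m\ge2$. Following Odlyzko, we consider $\eta=\chi\bar\chi$. It satisfies the hypotheses of Lemma \ref{lem:Odlyzko} with $N=m^2$. Let $V$ afford $\chi$, and let $H$ be a subgroup of $G$ whose invariants in $V$ have codimension $e\ge1$. Then $H$ commutes with all endomorphisms of $V^H$, and also with the projection onto the $H$-stable complement of $V^H$. So its invariants in $\operatorname{End}V$ have codimension at most
$$
m^2-(m-e)^2-1=2(m-1)e-(e-1)^2\le2(m-1)e .
$$
The resulting bound $2(m-1)e$ is also valid for $e=0$. Applying it to all the ramification groups gives $f(\eta)\le f(\chi)^{2(m-1)}$, that is,
$$
\log q(\chi)\ge\frac{\log f(\eta)}{2m(m-1)}.
$$
For $m=2$, the first bound of Lemma \ref{lem:Odlyzko} gives $\log q(\chi)\ge1.392$. For $m\ge3$, the second gives
$$
\log q(\chi)\ge\frac{3.247m^2-10}{2m(m-1)}\ge1.4 .
$$
Both numbers exceed $\log4=1.386\ldots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Hecke}]
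By \eqref{eq:b}, we must show that $b(\nu)>b_0$ unless $F=\Q$ and $\nu=\chi_{-3}$. The function $\Lambda(s,\nu)$ is entire and $q(\nu)=(d_FN\mathfrak f)^{1/n}$. By Proposition \ref{prop:Lower}, we may assume that $q(\nu)<49^{1/3}$.

If $n\ge4$, Lemma \ref{lem:Odlyzko} applied to $\zeta_F$ gives $\frac1n\log d_F\ge1.392$, a contradiction. The case $n=3$ is also impossible, because the least discriminant of a totally real cubic field is $49$. If $n=1$, then $\nu=\chi_{-3}$.

Finally let $n=2$. Then $d_FN\mathfrak f\le13$, so $d_F\in\{5,8,12,13\}$. As $\Q(\sqrt5)$ has no ideal of norm $2$, we must have $\mathfrak f=1$. The only one of these four fields with nontrivial narrow class group is $\Q(\sqrt3)$, whose narrow Hilbert class field is $\Q(\sqrt{-3},\sqrt{-1})$. Thus $\nu$ induces $\chi_{-3}+\chi_{-4}$, and
$$
b(\nu)=\tfrac12\big(b_0+b(\chi_{-4})\big)>b_0
$$
by \eqref{eq:gap}.
\end{proof}

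\section{Faltings heights in an isogeny class}\label{sect:Isogeny}

The Colmez conjecture concerns maximal orders. This section shows that they give the least height in an isogeny class. The fact is not new: Mocz \cite{Mocz} studies the variation of the height of a CM abelian variety under isogeny in detail. We give a short argument based on the parallelogram inequality of R\'emond \cite{Remond}; compare also \cite{Fargues}.

\begin{lemma}\label{lem:Parallelogram}
Let $A$ be a CM abelian variety, and let $C$ and $C'$ be finite subgroups of $A$. Then
$$
h_{\Fal}(A/(C+C'))+h_{\Fal}(A/(C\cap C'))\le h_{\Fal}(A/C)+h_{\Fal}(A/C').
$$
\end{lemma}

\begin{proof}
After replacing $A$ by $A/(C\cap C')$, we may assume that $C\cap C'=0$. Choose a number field $L$ over which $A$ extends to an abelian scheme over $\OO_L$ and the points of $C$ and $C'$ are rational. Let $\mathcal C$, $\mathcal C'$ and $\mathcal D$ be the closures of $C$, $C'$ and $C+C'$ in that scheme. Faltings' isogeny formula \cite{Faltings} reads
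$$
h_{\Fal}(A/C)=h_{\Fal}(A)+\frac12\log|C|-\frac{\log|\omega_{\mathcal C}|}{[L:\Q]},
$$
where $\omega_{\mathcal C}$ is the module of invariant differentials of $\mathcal C$. So it suffices to prove that $|\omega_{\mathcal D}|\ge|\omega_{\mathcal C\times\mathcal C'}|$.

Addition defines a homomorphism $\mathcal C\times\mathcal C'\to\mathcal D$, which is an isomorphism on generic fibres. The affine algebra of $\mathcal D$ therefore has finite index in that of $\mathcal C\times\mathcal C'$, and its discriminant is a multiple of the discriminant of the latter. The discriminant of a finite flat commutative group scheme $\mathcal G$ of order $m$ over $\OO_L$ has norm $|\omega_{\mathcal G}|^m$ \cite[Appendice]{Raynaud}. This gives the required inequality.
\end{proof}

\begin{proposition}\label{prop:Isogeny}
Let $A$ be a CM abelian variety whose simple factors, counted with multiplicity, have types $(E_i,\Phi_i)$. Then
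$$
h_{\Fal}(A)\ge\sum_ih_{\Fal}(E_i,\Phi_i).
$$
\end{proposition}

\begin{proof}
Write $A=B/D$, where $B=\prod B_i$, each $B_i$ has type $\Phi_i$ and an action of $\OO_{E_i}$, and $D\subset B[N]$ for some $N$. Let $R=\prod\OO_{E_i}$.

Consider the subgroups $C\subset B^2[N]$ for which $h_{\Fal}(B^2/C)$ is least. By Lemma \ref{lem:Parallelogram}, they are closed under intersection. So there is a smallest one, $C_0$, and it is stable under every automorphism of $B^2$. In particular it is stable under the elementary matrices in $\mathrm{GL}_2(R)$. These generate $M_2(R)$ as a ring. Hence $C_0=C_1\times C_1$ for an $R$-stable subgroup $C_1$ of $B$.

Now $B/C_1$ is a product of abelian varieties of types $\Phi_i$ with actions of the rings $\OO_{E_i}$. The height is additive on products, so
$$
2\sum_ih_{\Fal}(E_i,\Phi_i)=h_{\Fal}(B^2/C_0)\le h_{\Fal}(B^2/(D\times D))=2h_{\Fal}(A).\qedhere
$$
\end{proof}

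\begin{lemma}\label{lem:Equality}
If $A$ is isogenous to $X_0^g$ and $h_{\Fal}(A)=gh_0$, then $A\cong X_0^g$.
\end{lemma}

\begin{proof}
An abelian variety over $\bar\Q$ that is isogenous to a power of a CM elliptic curve is isomorphic to a product of elliptic curves (\cite{Lange}, \cite{Schoen}). By Deligne's theorem, each factor has height at least $h_0$, with equality only for $X_0$.
\end{proof}

\section{Proof of the main results}\label{sect:Proof}

\subsection{The general case}

\begin{proposition}\label{prop:Col}
Let $\Phi$ be a CM type of a field $E$ of degree $2n$, and assume Artin's conjecture for $E^c/\Q$. Then
$$
h_{\Col}(E,\Phi)\ge nh_0+\frac{\delta(\Phi)}{400}+\frac n{36}\sum_{\chi\ne\chi_{-3}}w_\chi\log\frac{q(\chi)}4 .
$$
The sum runs over irreducible odd characters, and all its terms are nonnegative.
\end{proposition}

\begin{proof}
The character $\chi_{-3}$ contributes nothing to the sum in \eqref{eq:convex}. Bound the other terms by Theorem \ref{theo:Artin}, and use \eqref{eq:delta}.
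\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:General}]
The inequality follows from Proposition \ref{prop:Isogeny}, the assumed equality \eqref{eq:Colmez}, and Proposition \ref{prop:Col}. If $h_{\Fal}(A)=gh_0$, then $\delta(A)=0$. The type of each simple factor is then induced from $\Q(\sqrt{-3})$, so $A$ is isogenous to $X_0^g$. Lemma \ref{lem:Equality} shows that $A\cong X_0^g$. The converse is clear.
\end{proof}

By Proposition \ref{prop:Isogeny} and Lemma \ref{lem:Equality}, Theorem \ref{theo:Unconditional} will follow once we show that
\begin{equation}\label{eq:strict}
h_{\Fal}(E,\Phi)>nh_0
\end{equation}
for every primitive CM type $(E,\Phi)$ with $E\ne\Q(\sqrt{-3})$ that satisfies one of its four conditions. Such a type has $\delta(\Phi)>0$.

\begin{corollary}\label{cor:Average}
Let $E\ne\Q(\sqrt{-3})$ be any CM field of degree $2n$. Then the mean of $h_{\Fal}(E,\Phi)$ over the CM types of $E$ is greater than $nh_0$.
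\end{corollary}

\begin{proof}
Theorem \ref{theo:Hecke} says that $b(\chi_{E/F})>b_0$. Apply Theorem \ref{theo:Known}(2).
\end{proof}

\begin{proof}[Proof of \eqref{eq:strict} in cases \textup{(1)} and \textup{(2)}]
If $E$ is abelian, both Artin's conjecture and \eqref{eq:Colmez} hold, and Proposition \ref{prop:Col} applies. In case (2), all CM types of $E$ have the same height, because the height is invariant under Galois conjugation. So Corollary \ref{cor:Average} applies.
\end{proof}

\subsection{The unitary and dihedral cases}
Throughout this subsection $E=Fk$ and $n=[F:\Q]\ge2$. The case $n=1$ is abelian and has just been treated.

\begin{proof}[Proof of \eqref{eq:strict} in case \textup{(3)}]
The group $\Gal(E^c/k)\cong\Gal(F^c/\Q)$ permutes the CM types of signature $(n-r,r)$ transitively. Each of them therefore has the height given in Theorem \ref{theo:Known}(3). We have $\theta>0$ because $\Phi$ is primitive, and the condition $(n-2r)^2\ge n$ is equivalent to $\theta\le1$. By Theorem \ref{theo:Hecke}, $b(\chi_{k/\Q})\ge b_0$ and $b(\chi_{E/F})>b_0$. This proves \eqref{eq:strict}.
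\end{proof}

For fields of dihedral type there is an unconditional statement in every signature.

\begin{corollary}\label{cor:Dihedral}
Assume that $\Gal(F^c/\Q)$ is dihedral, and let $0\le r\le n$. The mean of $h_{\Fal}(E,\Phi)$ over the CM types of signature $(n-r,r)$ is at least $nh_0+\bar\delta/400$, where $\bar\delta$ is the mean of $\delta(\Phi)$ over the same types.
\end{corollary}

\begin{proof}
The group $\Gal(E^c/\Q)$ has an abelian subgroup of index $2$. Its irreducible characters are therefore monomial, and Artin's conjecture holds for $E^c/\Q$. Average Proposition \ref{prop:Col} and use Theorem \ref{theo:Known}(3).
\end{proof}

The formula of Yang and Yin for signature $(n-1,1)$ also shows that restricting to simple abelian varieties does not improve the constant $h_0$.

\begin{proposition}\label{prop:Sharp}
For $n=5^m$ with $m\ge1$, there is a simple CM abelian variety $A$ of dimension $n$ such that $0<h_{\Fal}(A)-nh_0\ll\log n$, with an absolute implied constant.
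\end{proposition}

\begin{proof}
Let $F$ be the subfield of degree $n$ in the field of $5^{m+1}$-th roots of unity. Let $k=\Q(\sqrt{-3})$, and let $\Phi$ have signature $(n-1,1)$. Since $E$ is cyclic of degree $2n$ with $n$ odd, every CM subfield of $E$ contains $k$. If $\Phi$ is induced from a CM subfield $E'$, then $[E:E']$ divides both entries of the signature. So $\Phi$ is primitive.

Theorem \ref{theo:Known}(3), with $\theta=4/n$, gives
$$
h_{\Fal}(E,\Phi)-nh_0=2\,(b(\chi_{E/F})-b_0)=\frac2n\sum_{\mu\ne1}\big(b(\mu\chi_{-3})-b_0\big),
$$
where $\mu$ runs over the characters of $\Gal(F/\Q)$. Each term is positive by Theorem \ref{theo:Hecke}. The Dirichlet characters $\mu\chi_{-3}$ with $\mu\ne1$ are not real, and their conductors are at most $15n$. Hence $L'(1,\mu\chi_{-3})/L(1,\mu\chi_{-3})\ll\log n$ by \cite[Theorem 11.4]{MV}, and so $b(\mu\chi_{-3})\ll\log n$.
\end{proof}

\subsection{CM number fields of small degree}

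\begin{proof}[Proof of \eqref{eq:strict} in case \textup{(4)}]
A CM field of degree at most $4$ is either abelian, or is a quartic field whose Galois closure has a dihedral group of order $8$. In the second case the group acts transitively on the four CM types. So cases (1) and (2) cover $n\le2$.

Let $n=3$. The action on the embeddings of $E$ identifies $G=\Gal(E^c/\Q)$ with a subgroup of $(\Z/2)^3\rtimes S_3$. The group $V=G\cap(\Z/2)^3$ contains $\rho=(1,1,1)$ and is stable under a $3$-cycle. It follows that $V=(\Z/2)^3$ or $V=\langle\rho\rangle$. If $V=(\Z/2)^3$, then $G$ acts transitively on the CM types, and we are in case (2).

Suppose that $V=\langle\rho\rangle$. The sum of the three coordinates defines a homomorphism $G\to\Z/2$ that is nontrivial on $\rho$. Hence $G=G_0\times\langle\rho\rangle$, with $G_0\cong\Z/3$ or $S_3$. The first possibility is case (1). In the second, $\Gal(E^c/E)$ is generated by $\tau$ or by $\tau\rho$, for some transposition $\tau$. Either element lies in the kernel of an odd quadratic character of $G$, so $E=Fk$ for an imaginary quadratic field $k$. Since $n=3$, the last assertion of Theorem \ref{theo:Known}(3) gives \eqref{eq:Colmez} for every CM type of $E$. The irreducible characters of $G$ are monomial, so Artin's conjecture holds as well. Proposition \ref{prop:Col} now gives \eqref{eq:strict}.
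\end{proof}

This completes the proof of Theorem \ref{theo:Unconditional}.

\end{document}
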